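\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\HS}{\mathrm{HS}}

\title[Concentration without convexity]
{On concentration of spectral measures and of separately convex functions in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n\times n$ Hermitian random matrix whose entries on and above the diagonal are independent
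and have supports of diameter at most $D$, and let $L_X$ be the empirical spectral measure of $X/\sqrt n$.
We prove that, in the quadratic Wasserstein distance,
$$
\Prob\big\{W_2(L_X,\Exp L_X)\geq\delta\big\}\leq\exp\big(-c\,n^2\delta^2/D^2\big),\quad \delta\geq CD/\sqrt n .
$$
For bounded entries this Gaussian rate was known for convex test functions, by a theorem of Guionnet and Zeitouni,
while the exponent available for Wasserstein distances was $n^2\delta^4$.
Neither the exponent nor the range of $\delta$ can be improved.
For $K$--subgaussian entries the optimal exponent is $n^2\delta^2/(K^2\log(2+K^2/\delta^2))$.
The proof rests on a local form of the convex distance inequality. It also shows that
separately convex Lipschitz functions of independent bounded variables have a dimension-free subgaussian lower tail.
\end{abstract}

\maketitle

\section{Introduction}

Euclidean concentration for independent bounded variables usually requires convexity.
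By Talagrand's theorem \cite{Tal}, a convex $1$-Lipschitz function on $[0,1]^N$ has subgaussian tails
under every product measure, with a universal constant. A general $1$-Lipschitz function on the discrete cube
can fluctuate on the scale $N^{1/4}$. We refer to \cite{Ledoux,BLM} for background.
This note treats two classical situations in which joint convexity is absent.
Throughout, $c,C>0$ are universal constants, and a variable $\xi$ is called {\it $K$--subgaussian} if $\Exp\exp(|\xi|^2/K^2)\leq 2$.

\bigskip

The first situation is that of {\it separately convex} functions, which are convex in each variable when the others are fixed.
Ledoux \cite{Ledoux96} showed by the entropy method that a separately convex $1$-Lipschitz function on $[0,1]^N$
has a subgaussian {\it upper} tail. For the lower tail, the same method gives a Poisson-type bound
$\exp(-ct\log t)$ for large $t$ (Maurer \cite{Maurer}; see also \cite[Chapter~6]{BLM}).
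As far as we know, it has remained open whether the lower tail is subgaussian.

The second situation concerns random matrices. For an $n\times n$ Hermitian matrix $X$ with eigenvalues
$\lambda_1(X)\leq\dots\leq\lambda_n(X)$, set
$$
L_X:=\frac1n\sum_{k=1}^n\delta_{\lambda_k(X)/\sqrt n}.
$$
Let the entries on and above the diagonal be independent. If they satisfy a logarithmic Sobolev inequality, then
$\int\phi\,dL_X$ deviates from its mean by $\delta$ with probability at most $2\exp(-cn^2\delta^2)$
for every $1$-Lipschitz $\phi$ \cite{GZ}. The Wasserstein distance from $L_X$ to $\Exp L_X$ then concentrates at the same rate
(see, for example, \cite{MM}).
For uniformly bounded entries, Guionnet and Zeitouni \cite{GZ} obtained this rate for {\it convex} $\phi$.
Approximating Lipschitz functions by combinations of convex ones, they reached the exponent $n^2\delta^4$ for test functions
supported in a fixed interval, and $n^2\delta^5$ for the bounded Lipschitz distance.
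The exponent $n^2\delta^4$ also follows from concentration in the Hamming metric.
Rank arguments \cite{GL,BCC} give $n\delta^2$ for test functions of bounded variation.
Inequalities for individual eigenvalues \cite{AKV,Meckes} do not lead to the speed $n^2$.
Rigidity estimates \cite{EYY} locate the spectrum of a Wigner matrix very precisely,
but with much weaker bounds on the exceptional probability.
To our knowledge, it has not been decided whether the exponent $n^2\delta^2$ holds for the Wasserstein distance
when the entries are merely bounded.

\bigskip

We answer both questions in the affirmative. Huang and Tikhomirov \cite{HT}
found the optimal dimension-dependent bound for convex Lipschitz functions of subgaussian variables
(see also \cite{Hu} for symmetric random tensors). They work with the modified convex distance
$$
\dist^c(x,A)=\max_{\|a\|_2=1}\,\inf_{y\in A}\sum_{i=1}^N a_i\,|x_i-y_i|,
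$$
and they allow the basic inequality to lose a factor that depends on the level of the deviation.
We use their level-dependent scale to truncate subgaussian variables. Our condition below has similar weights, but we compare only points that differ in a single coordinate,
and we let {\it either} point supply the weight.

Let $\Omega=\Omega_1\times\dots\times\Omega_N\subset\R^N$. Write $x\sim_i y$ if $x$ and $y$ differ exactly in the $i$-th coordinate.
We say that $f:\Omega\to\R$ {\it admits unit weights} if there is a map $a:\Omega\to[0,\infty)^N$ with
$\|a(x)\|_2\leq1$ for all $x$ and
\begin{equation}\label{eq:unit}
|f(x)-f(y)|\leq\big(a_i(x)+a_i(y)\big)\,|x_i-y_i|\quad\mbox{whenever }x\sim_i y .
\end{equation}
The function $\dist^c(\cdot,A)$ is an example. Every such $f$ is Lipschitz, by Lemma~\ref{lem:switch} below.

\begin{theor}\label{th:local}
Let $f:\Omega\to\R$ admit unit weights, and let $\xi=(\xi_1,\dots,\xi_N)$ be a random vector in $\Omega$ with independent components.
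\begin{itemize}
\item[(a)] If every $\Omega_i$ has diameter at most $D$, then
$$
\max\big(\Prob\{f(\xi)-\Exp f(\xi)\geq t\},\Prob\{f(\xi)-\Exp f(\xi)\leq -t\}\big)\leq\exp\Big(-\frac{t^2}{32D^2}\Big),\quad t>0.
$$
\item[(b)] If $\Omega=\R^N$ and every $\xi_i$ is $K$--subgaussian, then
$$
\Prob\big\{|f(\xi)-\Exp f(\xi)|\geq t\big\}\leq3\exp\bigg(-\frac{c\,t^2}{K^2\log\big(2+\frac{K^2N}{t^2}\big)}\bigg),\quad t>0.
$$
\end{itemize}
\end{theor}

\begin{cor}\label{cor:sep}
Let $\Omega$ be a product of non-degenerate intervals, and let $f:\Omega\to\R$ be $1$-Lipschitz in the Euclidean metric.
Assume that for each $i$ the function $f$ is convex in the $i$-th variable or concave in the $i$-th variable.
Then both assertions of Theorem~\ref{th:local} hold for $f$.
\end{cor}

The exponent in (b) is the one obtained in \cite{HT} for convex functions, and it is shown there to be optimal already in that class.

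\medskip

We now state the main result. Recall that for probability measures on $\R$ with quantile functions $q$ and $q'$,
the distance $W_2$ equals $\|q-q'\|_{L_2(0,1)}$.

\begin{theor}\label{th:main}
Let $X$ be an $n\times n$ Hermitian random matrix with independent entries $X_{ij}$, $i\leq j$.
\begin{itemize}
\item[(a)] If the support of every entry has diameter at most $D$, then
$$
\Prob\big\{W_2(L_X,\Exp L_X)\geq\delta\big\}\leq\exp\Big(-\frac{c\,n^2\delta^2}{D^2}\Big),\quad\delta\geq\frac{CD}{\sqrt n}.
$$
\item[(b)] If every $X_{ij}-\Exp X_{ij}$ is $K$--subgaussian, then
$$
\Prob\big\{W_2(L_X,\Exp L_X)\geq\delta\big\}\leq2\exp\bigg(-\frac{c\,n^2\delta^2}{K^2\log\big(2+\frac{K^2}{\delta^2}\big)}\bigg),
\quad\delta\geq CK\sqrt{\frac{\log(2n)}{n}}.
$$
\end{itemize}
\end{theor}

The means of the entries are arbitrary, and no lower bound on the variances is needed.
Since $W_1\leq W_2$, the same estimates hold for the supremum of $|\int\phi\,dL_X-\Exp\int\phi\,dL_X|$ over all $1$-Lipschitz $\phi$.
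At $\delta$ of order $n^{-1/2}$, where the exponents $n^2\delta^4$ and $n\delta^2$ are of order one,
part (a) already gives the probability $e^{-cn}$. The next statement shows that both exponents, and the range in (a), are sharp.

\begin{prop}\label{prop:opt}
Let $n\geq1$ and $D,K>0$.
\begin{itemize}
\item[(i)] There is a matrix $X$ as in Theorem~\ref{th:main}(a) with $W_2(L_X,\Exp L_X)=D/\sqrt{2n}$ almost surely.
\item[(ii)] For every $0<\delta\leq D/3$ there is a matrix $X$ as in Theorem~\ref{th:main}(a) with
$$\Prob\{W_2(L_X,\Exp L_X)\geq\delta\}\geq\exp(-8n^2\delta^2/D^2).$$
\item[(iii)] For every $\delta>0$ there is a matrix $X$ as in Theorem~\ref{th:main}(b) with
$$
\Prob\big\{W_2(L_X,\Exp L_X)\geq\delta\big\}\geq\exp\bigg(-\frac{C\,n^2\delta^2}{K^2\log\big(2+\frac{K^2}{\delta^2}\big)}\bigg).
$$
\end{itemize}
\end{prop}

\medskip

Several ingredients have precedents. Conditions with a weight at each endpoint appear in Haj\l asz's definition of Sobolev spaces \cite{Haj}
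and, for Boolean functions, in the edge-colored isoperimetric inequalities of \cite{KMS}.
The estimate of the length of a semigroup orbit by the entropy is the argument of Otto and Villani \cite{OV}.
The passage to densities with a Lipschitz logarithm is close to the regularization in \cite{TY}.
Binomial interpolation of measures on graphs was used in \cite{GRST}.

Section~\ref{sec:local} contains the proofs of Theorem~\ref{th:local} and Corollary~\ref{cor:sep}, together with the path of measures
on which the whole note relies. The examples are given in Section~\ref{sec:opt}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{th:local} and Corollary~\ref{cor:sep}}\label{sec:local}

We begin by moving between two points, one coordinate at a time and in a random order.

\begin{lemma}\label{lem:switch}
Let $x,y$ be points of a product set. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$, and let $Z_s$ have
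$i$-th coordinate $y_i$ if $U_i\leq s$ and $x_i$ otherwise. Suppose that $d\in[0,\infty)^N$, that $a$ has non-negative components, and that
$|f(z)-f(z')|\leq(a_i(z)+a_i(z'))\,d_i$ for all $z\sim_i z'$ in $\prod_j\{x_j,y_j\}$. Then
$$
\Big|\frac{d}{ds}\Exp f(Z_s)\Big|\leq\frac{\|d\|_2}{\sqrt{s(1-s)}}\,\big(\Exp\|a(Z_s)\|_2^2\big)^{1/2},\quad 0<s<1.
$$
In particular, a function admitting unit weights is $\pi$-Lipschitz in the Euclidean metric.
\end{lemma}
\begin{proof}
Let $Z_s^{i,+}$ and $Z_s^{i,-}$ be $Z_s$ with the $i$-th coordinate set to $y_i$ and to $x_i$. Then
$\frac{d}{ds}\Exp f(Z_s)=\sum_i\Exp\big(f(Z_s^{i,+})-f(Z_s^{i,-})\big)$. The absolute value of this sum is at most
$$
\sum_i d_i\,\Exp\big(a_i(Z_s^{i,+})+a_i(Z_s^{i,-})\big)=\Exp\sum_i a_i(Z_s)\,d_iw_i,
\qquad w_i:=\frac{\ind_{\{U_i\leq s\}}}{s}+\frac{\ind_{\{U_i>s\}}}{1-s}.
$$
Since $\Exp w_i^2=1/(s(1-s))$, the Cauchy--Schwarz inequality gives the first claim.
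For the second, take $d_i=|x_i-y_i|$ and use $\int_0^1(s(1-s))^{-1/2}ds=\pi$.
\end{proof}

In the next proposition, $\Omega$ is a product of $N$ finite sets and $\mu$ is a product probability measure on $\Omega$ with full support.
We write $H(\nu)$ for the relative entropy of $\nu$ with respect to $\mu$.
A map $a:\Omega\to[0,\infty)^N$ is called a {\it local gradient} of $f:\Omega\to\R$ if
$$
|f(x)-f(y)|\leq a_i(x)+a_i(y)\quad\mbox{whenever }x\sim_i y .
$$

\begin{prop}\label{prop:path}
For every probability measure $\nu$ on $\Omega$ there are a continuous path $(\nu_s)_{s\in[0,\infty]}$ of probability measures,
smooth on $(0,1)$ and on $(1,\infty)$, and a function $v\geq0$ such that
$$
\nu_0=\nu,\qquad\nu_\infty=\mu,\qquad\int_0^\infty v(s)\,ds\leq\sqrt{32H(\nu)},
$$
and such that for every $f$ with a local gradient $a$ and every $s\in(0,1)\cup(1,\infty)$,
\begin{equation}\label{eq:speed}
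\Big|\frac{d}{ds}\int f\,d\nu_s\Big|\leq v(s)\Big(\int\|a\|_2^2\,d\nu_s\Big)^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1: regularization.}
Let $W(\cdot,\cdot)$ be the transportation distance for the Hamming metric, and let $\rho$ minimize $H(\rho)+W(\rho,\nu)$
over all probability measures on $\Omega$. Comparing with $\nu$ itself, we get
\begin{equation}\label{eq:budget}
H(\rho)+W(\rho,\nu)\leq H(\nu).
\end{equation}
We claim that $h:=d\rho/d\mu$ satisfies
\begin{equation}\label{eq:ratio}
h(x)\leq e\,h(y)\quad\mbox{whenever }x\sim_i y .
\end{equation}
Suppose that $h(x)>e\,h(y)$, and move a small mass $\varepsilon$ from $x$ to $y$.
The distance to $\nu$ grows by at most $\varepsilon$. The entropy changes by $-\varepsilon\log(h(x)/h(y))+o(\varepsilon)$ if $h(y)>0$,
and by $\varepsilon\log\varepsilon+O(\varepsilon)$ if $h(y)=0$. In both cases the sum decreases, a contradiction.
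Thus \eqref{eq:ratio} holds, and in particular $h>0$ everywhere.

\medskip

{\bf Step 2: from $\nu$ to $\rho$.}
Let $(Y,Y')$ be an optimal coupling for $W(\nu,\rho)$. For $0\leq s\leq1$, let $\nu_s$ be the law of the point $Z_s$ of
Lemma~\ref{lem:switch}, built from $x=Y$, $y=Y'$ and independent variables $U_i$.
Apply the lemma conditionally on $(Y,Y')$ with $d_i=\ind_{\{Y_i\neq Y_i'\}}$, and then use the Cauchy--Schwarz inequality.
This gives \eqref{eq:speed} on $(0,1)$ with
$$
v(s):=\sqrt{\frac{W(\rho,\nu)}{s(1-s)}},\qquad\int_0^1v(s)\,ds=\pi\sqrt{W(\rho,\nu)}.
$$

{\bf Step 3: from $\rho$ to $\mu$.}
Let $(T_t)$ be the semigroup that resamples each coordinate from its marginal at rate one. Set $h_t:=T_th$ and $\nu_{1+t}:=h_t\mu$.
Two copies of the chain that start at $x\sim_i y$ and use the same clocks and samples can differ only in the $i$-th coordinate.
Hence $h_t$ satisfies \eqref{eq:ratio} as well.

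Let $\xi\sim\mu$, let $\xi^{(i)}$ be $\xi$ with the $i$-th coordinate resampled, and put $\Delta_iu:=u(\xi)-u(\xi^{(i)})$.
The Dirichlet form of the semigroup is $\mathcal E(u,w)=\frac12\sum_i\Exp\,\Delta_iu\,\Delta_iw$. Define
$$
H_t:=H(\nu_{1+t}),\qquad I_t:=\mathcal E(h_t,\log h_t)=-\frac{d}{dt}H_t .
$$
By \eqref{eq:ratio}, $|\Delta_ih_t|\leq e\,h_t(\xi)\,|\Delta_i\log h_t|$. Therefore
$\sum_i\Exp\big[(\Delta_ih_t)^2/h_t(\xi)\big]\leq2eI_t$.
Since the pair $(\xi,\xi^{(i)})$ is exchangeable,
$$
\Big|\frac{d}{dt}\int fh_t\,d\mu\Big|=|\mathcal E(f,h_t)|\leq\sum_i\Exp\,a_i(\xi)\,|\Delta_ih_t|
\leq\sqrt{2eI_t}\,\Big(\int\|a\|_2^2\,h_t\,d\mu\Big)^{1/2}.
$$
So \eqref{eq:speed} holds with $v(1+t):=\sqrt{2eI_t}$.

By tensorization of entropy \cite[Chapter~4]{BLM}, $H_t$ is at most the sum over $i$ of the mean entropies of $h_t$ in the $i$-th coordinate.
By Jensen's inequality, each of these entropies is at most the covariance of $h_t$ and $\log h_t$ in that coordinate.
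Hence $H_t\leq I_t$. Moreover, $I_t=0$ if $H_t=0$. Consequently,
$$
\int_0^\infty\sqrt{I_t}\,dt\leq\int_{\{H_t>0\}}\frac{I_t}{\sqrt{H_t}}\,dt\leq2\sqrt{H(\rho)}.
$$
Finally, by \eqref{eq:budget} and the inequality $\pi^2+8e<32$,
$$
\int_0^\infty v(s)\,ds\leq\pi\sqrt{W(\rho,\nu)}+\sqrt{8e}\,\sqrt{H(\rho)}\leq\sqrt{32H(\nu)}.\qedhere
$$
\end{proof}

Unbounded variables will be cut at a height depending on the deviation, which is the scale identified in \cite{HT}.

\begin{lemma}\label{lem:trunc}
Let $\xi_i$ be at most $N$ independent $1$--subgaussian variables, real or complex, and let $p>0$. Set
$$
\ell_p:=\sqrt{2\log(2+N/p)},\qquad R^2:=\sum_i|\xi_i|^2\,\ind_{\{|\xi_i|>\ell_p\}}.
$$
Then $\Exp R^2\leq4p$ and $\Prob\{R^2\geq6p\}\leq e^{-p}$.
Further, for every $B>0$ there is $c_B>0$ such that for all $t>0$ the number $p:=c_Bt^2/\log(2+N/t^2)$ satisfies $B\ell_p\sqrt p<t$.
\end{lemma}
\begin{proof}
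We have $\Exp\,e^{|\xi_i|^2/2}\ind_{\{|\xi_i|>\ell_p\}}\leq2e^{-\ell_p^2/2}\leq2p/N$. Hence $\Exp\,e^{R^2/2}\leq e^{2p}$,
and the first two claims follow from the inequalities of Jensen and Markov.
For the last one, let $b:=2+N/t^2$ and $c_B\leq1$. Then $2+N/p\leq b^2/c_B$, so
$\ell_p^2\,p\leq2c_B\big(2+\log_2(1/c_B)\big)t^2$. It remains to take $c_B$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
(a) Assume first that the sets $\Omega_i$ are finite, and discard points of zero mass.
If $a$ is as in \eqref{eq:unit}, then $Da$ is a local gradient of $f$. By Proposition~\ref{prop:path},
$|\int f\,d\nu-\int f\,d\mu|\leq D\sqrt{32H(\nu)}$ for every $\nu$. The variational formula for entropy then gives, for $\theta\in\R$,
$$
\log\Exp\,e^{\theta(f(\xi)-\Exp f(\xi))}=\sup_\nu\Big(\theta\Big(\int f\,d\nu-\int f\,d\mu\Big)-H(\nu)\Big)\leq8\theta^2D^2 .
$$
In the general case, round each $\xi_i$ to a finite $\varepsilon$-net contained in $\Omega_i$ and let $\varepsilon\to0$.
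The last bound survives because $f$ is Lipschitz. Markov's inequality completes the proof of (a).

(b) By scaling we may take $K=1$. Fix $p>0$, and let $\xi_i':=\xi_i\ind_{\{|\xi_i|\leq\ell_p\}}$.
By Lemma~\ref{lem:switch}, $|f(\xi)-f(\xi')|\leq\pi R$. By Lemma~\ref{lem:trunc}, the means of $f(\xi)$ and $f(\xi')$ differ by at most
$2\pi\sqrt p$, and $\pi R\leq\pi\sqrt{6p}$ outside an event of probability $e^{-p}$.
Part (a), applied on $[-\ell_p,\ell_p]^N$, shows that $|f(\xi')-\Exp f(\xi')|\leq2\ell_p\sqrt{32p}$ outside an event of probability $2e^{-p}$.
As $\ell_p\geq1$, we get
$$
\Prob\big\{|f(\xi)-\Exp f(\xi)|>B\ell_p\sqrt p\big\}\leq3e^{-p}
$$
for a universal $B$. Now choose $p$ as in the last assertion of Lemma~\ref{lem:trunc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Suppose first that $f$ is continuously differentiable. The derivative $\partial_if$ is monotone along every line in the $i$-th direction.
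Hence \eqref{eq:unit} holds with $a_i=|\partial_if|$, and $\|a\|_2\leq1$.

In general, let $V$ have a smooth density with compact support in the interior of $\Omega$, and set
$f_\varepsilon(x):=\Exp f((1-\varepsilon)x+\varepsilon V)$. This function is smooth and $1$-Lipschitz, and it has the same
convexity or concavity in each variable as $f$. Also $|f_\varepsilon(x)-f(x)|\leq\varepsilon(\|x\|_2+\Exp\|V\|_2)$.
Thus $f_\varepsilon(\xi)\to f(\xi)$ in $L_1$. The tail bounds are continuous in $t$, so they pass to the limit.
\end{proof}

\section{Proof of Proposition~\ref{prop:opt}}\label{sec:opt}

By homogeneity, we may assume that $D=K=1$.

For (i), let $X$ be diagonal with $X_{kk}=3k+\beta_k$, where the $\beta_k$ are independent and uniform on $\{0,1\}$.
On each interval $((k-1)/n,k/n)$, the quantile functions of $L_X$ and $\Exp L_X$ coincide on one half and differ by $1/\sqrt n$ on the other.
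Hence $W_2(L_X,\Exp L_X)^2=1/(2n)$.

For the other two assertions we use a sparse distribution, as in the examples of \cite{HT}.
Let $X$ be real symmetric, and let each entry $X_{ij}$, $i\leq j$, equal $h$ or $-h$ with probability $\theta/2$ each, and $0$ otherwise.
Here $\theta\leq1/2$. We have $\Prob\{X=0\}\geq(1-\theta)^{n^2}\geq e^{-2\theta n^2}$, and on the event $\{X=0\}$,
$$
W_2(L_X,\Exp L_X)^2=\frac1{n^2}\,\Exp\|X\|_{\HS}^2=h^2\theta .
$$
The choice $h=1/2$, $\theta=4\delta^2$ proves (ii).

For (iii), suppose first that $\delta^2\leq1/e$. Choose $\theta\leq1/e$ with $\theta\log(1/\theta)=\delta^2$, and let $h^2=\log(1/\theta)$.
Then $\Exp\exp(X_{ij}^2)=2-\theta$, so the entries are $1$--subgaussian. Since $\theta\leq\delta^2$, we have
$\log(1/\theta)\geq\frac12\log(2+\delta^{-2})$. Therefore $\theta\leq2\delta^2/\log(2+\delta^{-2})$, as required.

If $\delta^2>1/e$, let the only non-zero entry of $X$ be $X_{11}=g$, a centered Gaussian variable of variance $1/4$.
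It is $1$--subgaussian. Comparing both measures with the point mass at the origin, we get $W_2(L_X,\Exp L_X)\geq(|g|-1/2)/n$.
Finally, $\Prob\{|g|\geq n\delta+1/2\}\geq\exp(-Cn^2\delta^2)$, while $\log(2+\delta^{-2})\leq\log(2+e)$. \hfill$\square$

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

It is convenient to drop the normalization and write $\Lambda_X:=\frac1n\sum_k\delta_{\lambda_k(X)}$.
We will use the convexity of $W_2^2$ under mixtures, and the Hoffman--Wielandt inequality \cite{HW} in the form
\begin{equation}\label{eq:HW}
n\,W_2(\Lambda_X,\Lambda_Y)^2=\sum_{k=1}^n\big(\lambda_k(X)-\lambda_k(Y)\big)^2\leq\|X-Y\|_{\HS}^2 .
\end{equation}
The theorem will follow from a transportation inequality for mean spectral measures.

\begin{prop}\label{prop:transport}
Let $\mu$ be the law of an $n\times n$ Hermitian matrix whose entries on and above the diagonal are independent and
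have finite supports of diameter at most $1$. Then for every probability measure $\nu$ on the support of $\mu$,
$$
W_2\Big(\int\Lambda_X\,d\nu(X),\int\Lambda_X\,d\mu(X)\Big)\leq6+34\sqrt{H(\nu)/n}.
$$
\end{prop}

We first deduce the theorem, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Let $D=1$. By \eqref{eq:HW}, rounding the entries to finite nets inside their supports changes $W_2(\Lambda_X,\Exp\Lambda_X)$
by a uniformly small amount. So we may assume that the supports are finite. Put
$$w(X):=W_2(\Lambda_X,\Exp\Lambda_X)=\sqrt n\,W_2(L_X,\Exp L_X).$$
We need to show that $\mu\{w\geq u\}\leq e^{-cnu^2}$ for $u\geq C$.

Let $b_k$ be the average of the quantile function of $\Exp\Lambda_X$ over $((k-1)/n,k/n)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\sum_{k=1}^n(\lambda_k(X)-b_k)^2\leq n\,w(X)^2 .
\end{equation}
Partition the support of $\mu$ into the sets
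$$
A_z:=\big\{X:\ \lambda_k(X)-b_k\in[z_k-\tfrac12,z_k+\tfrac12)\mbox{ for all }k\big\},\quad z\in\Z^n .
$$
Fix a non-empty $A_z$, and let $w_z:=\max_{A_z}w$ and $\nu:=\mu(\cdot\,|\,A_z)$. Then $H(\nu)=\log(1/\mu(A_z))$.
Any two matrices in $A_z$ satisfy $W_2(\Lambda_X,\Lambda_Y)\leq1$. Hence $\Lambda_X$ is within distance $1$ of
$\int\Lambda_Y\,d\nu(Y)$ for every $X\in A_z$. Proposition~\ref{prop:transport} now gives
$$
w_z\leq7+34\sqrt{\frac1n\log\frac1{\mu(A_z)}}.
$$
If $w_z\geq14$, it follows that $\mu(A_z)\leq\exp(-c_0nw_z^2)$ with $c_0:=68^{-2}$.
In that case \eqref{eq:jensen} also gives $\|z\|_2\leq\sqrt n\,(w_z+\frac12)\leq2\sqrt n\,w_z$. Therefore, for $u\geq14$,
$$
\mu\{w\geq u\}\leq\sum_{z:\,w_z\geq u}e^{-c_0nw_z^2}\leq e^{-c_0nu^2/2}\sum_{z\in\Z^n}e^{-c_0\|z\|_2^2/8}
=e^{-c_0nu^2/2}\,C_0^{\,n},
$$
where $C_0:=\sum_{j\in\Z}e^{-c_0j^2/8}$. Once $u$ exceeds a universal constant, the right hand side is at most $e^{-c_0nu^2/4}$.

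\medskip

(b) Let $K=1$ and $p\geq n$. Apply Lemma~\ref{lem:trunc} with $N=n^2$ to the variables $\xi_{ij}:=X_{ij}-\Exp X_{ij}$, $i\leq j$.
Let $X'$ be the Hermitian matrix with entries $\Exp X_{ij}+\xi_{ij}\ind_{\{|\xi_{ij}|\leq\ell_p\}}$.
By \eqref{eq:HW} and the convexity of $W_2^2$,
$$
W_2(L_X,L_{X'})\leq\frac{\sqrt2\,R}{n},\qquad W_2(\Exp L_X,\Exp L_{X'})\leq\frac{\sqrt{2\,\Exp R^2}}{n}\leq\frac{\sqrt{8p}}{n}.
$$
Part (a) applies to $X'$ with $D=2\ell_p$. Since $p\geq n$, it shows that $W_2(L_{X'},\Exp L_{X'})\leq C\ell_p\sqrt p/n$
outside an event of probability $e^{-p}$. Together with the tail bound for $R$, this yields
$$
\Prob\big\{n\,W_2(L_X,\Exp L_X)>B\ell_p\sqrt p\big\}\leq2e^{-p}
$$
for a universal $B$. Use the last assertion of Lemma~\ref{lem:trunc} with $t=n\delta$, that is, take
$p=c_Bn^2\delta^2/\log(2+\delta^{-2})$. If $\delta\geq C\sqrt{\log(2n)/n}$ with $C$ large, then
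$\log(2+\delta^{-2})\leq\log(2+n)\leq2\log(2n)$. Hence $p\geq n$, and the choice is admissible.
\end{proof}

\bigskip

It remains to prove Proposition~\ref{prop:transport}. We will smooth the eigenvalue counting function and find a local gradient for it.
Let $P_\eta(x):=\frac{\eta}{\pi(x^2+\eta^2)}$ be the Poisson kernel, and define
$$
\kappa(x):=2P_2(x)-P_4(x)=\frac{48}{\pi(x^2+4)(x^2+16)} .
$$
This is an even probability density, and direct computations give
\begin{equation}\label{eq:kappa}
\int_\R x^2\kappa(x)\,dx=8,\qquad P_\eta(x)^2\leq\frac{\kappa(x)}{3\pi}\quad\mbox{for }\eta\in\{2,4\}.
\end{equation}
For a Hermitian matrix $X$, set
$$
m_X(x):=\sum_{k=1}^n\kappa(x-\lambda_k(X)),\qquad M_X(x):=\int_{-\infty}^xm_X(y)\,dy .
$$

\begin{lemma}\label{lem:grad}
Let $\psi:\R\to\R$ be bounded and measurable with compact support, and let $f_\psi(X):=\int\psi M_X$.
There are non-negative functions $a_{ij}$, $i\leq j$, of a Hermitian matrix such that
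\begin{equation}\label{eq:gradnorm}
\sum_{i\leq j}a_{ij}(X)^2\leq36\int\psi^2m_X ,
\end{equation}
and $|f_\psi(X')-f_\psi(X)|\leq a_{ij}(X)+a_{ij}(X')$ whenever $X$ and $X'$ differ only in the positions $(i,j)$ and $(j,i)$,
with $|X_{ij}'-X_{ij}|\leq1$.
\end{lemma}
\begin{proof}
Let $G(z):=(X-z)^{-1}$. A prime will mark the objects associated with $X'$. Put $\sigma:=X'_{ij}-X_{ij}$.

Suppose first that $i<j$. The non-Hermitian matrix
$$
X+\sigma e_ie_j^*=X'-\bar\sigma e_je_i^*
$$
is a rank one perturbation of both $X$ and $X'$. Computing its characteristic polynomial in two ways, we obtain
\begin{equation}\label{eq:det}
\frac{\det(X'-z)}{\det(X-z)}=\frac{1+\sigma G_{ji}(z)}{1-\bar\sigma G'_{ij}(z)},\quad|\operatorname{Im}z|>1 .
\end{equation}
If $i=j$, the same identity holds with the denominator replaced by $1$. In that case the terms coming from the denominator
are simply omitted below.

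Let $\Log$ be the principal branch of the logarithm. On each of the half-planes $\operatorname{Im}z>1$ and $\operatorname{Im}z<-1$,
\begin{equation}\label{eq:log}
\sum_{k=1}^n\big(\Log(\lambda_k'-z)-\Log(\lambda_k-z)\big)=\Log\big(1+\sigma G_{ji}(z)\big)-\Log\big(1-\bar\sigma G'_{ij}(z)\big).
\end{equation}
Indeed, both sides are continuous logarithms of the function \eqref{eq:det}, and both tend to zero along the imaginary axis.

Fix $\eta\in\{2,4\}$ and write $z=x+\mathrm i\eta$. Define
$$
M_X^\eta(x):=\sum_{k=1}^n\int_{-\infty}^{x-\lambda_k}P_\eta,\qquad
\Pi^\eta(x):=P_\eta(x-X)=\frac{G(z)-G(\bar z)}{2\pi\mathrm i},\qquad
\gamma^\eta_{ij}(x):=\max\big(|G_{ij}(z)|,|G_{ij}(\bar z)|\big).
$$
The matrix $\Pi^\eta(x)$ is Hermitian. Since $G(\bar z)=G(z)^*$, we have $\gamma^\eta_{ij}=\gamma^\eta_{ji}\leq1/2$.
For real $\lambda$,
$$
\Log(\lambda-z)-\Log(\lambda-\bar z)=-2\pi\mathrm i\int_{-\infty}^{x-\lambda}P_\eta .
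$$
Subtract \eqref{eq:log} at $\bar z$ from \eqref{eq:log} at $z$, and use the elementary bound
$$
\big|\Log(1+\zeta)-\Log(1+\zeta')-(\zeta-\zeta')\big|\leq2\,|\zeta-\zeta'|\max(|\zeta|,|\zeta'|),\quad|\zeta|,|\zeta'|\leq\tfrac12 .
$$
We get, at every point $x$,
\begin{equation}\label{eq:expansion}
\big|M_{X'}^\eta-M_X^\eta+\sigma\,\Pi^\eta_{ji}+\bar\sigma\,(\Pi^\eta)'_{ij}\big|
\leq2\,|\Pi^\eta_{ij}|\,\gamma^\eta_{ij}+2\,|(\Pi^\eta)'_{ij}|\,(\gamma^\eta)'_{ij}.
\end{equation}

Now $M_X=2M_X^2-M_X^4$, where the superscripts are the values of $\eta$. Likewise,
$\int\psi\,(2\Pi^2-\Pi^4)=(\psi*\kappa)(X)$. Integrating \eqref{eq:expansion} against $\psi$, we obtain
$|f_\psi(X')-f_\psi(X)|\leq a_{ij}(X)+a_{ij}(X')$ with
$$
a_{ij}(X):=\big|\big((\psi*\kappa)(X)\big)_{ij}\big|+4\sum_{\eta\in\{2,4\}}r_{ij}^\eta,\qquad
r^\eta_{ij}:=\int|\psi|\,|\Pi^\eta_{ij}|\,\gamma^\eta_{ij}.
$$

It remains to check \eqref{eq:gradnorm}. By Jensen's inequality,
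$$
\|(\psi*\kappa)(X)\|_{\HS}^2=\sum_{k=1}^n(\psi*\kappa)(\lambda_k)^2\leq\int\psi^2m_X .
$$
By the spectral theorem, $\int\|G(x+\mathrm i\eta)e_j\|_2^2\,dx=\pi/\eta$ for every $j$.
Hence $\int(\gamma_{ij}^\eta)^2\leq2\pi/\eta\leq\pi$. The Cauchy--Schwarz inequality and \eqref{eq:kappa} give
$$
\sum_{i,j}(r_{ij}^\eta)^2\leq\pi\int\psi^2\,\|\Pi^\eta\|_{\HS}^2
=\pi\int\psi(x)^2\sum_{k=1}^nP_\eta(x-\lambda_k)^2\,dx\leq\frac13\int\psi^2m_X .
$$
Since $1+8/\sqrt3<6$, the triangle inequality in $\ell_2$ yields \eqref{eq:gradnorm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
The support of $\mu$ is a finite product set, with coordinates indexed by the pairs $i\leq j$.
Let $(\nu_s)$ and $v$ be given by Proposition~\ref{prop:path}, and define
$$
\varrho_s(x):=\frac1n\int m_X(x)\,d\nu_s(X),\qquad F_s(x):=\frac1n\int M_X(x)\,d\nu_s(X).
$$
Thus $\varrho_s$ is the density of $\big(\int\Lambda_X\,d\nu_s\big)*\kappa$, and $F_s$ is its distribution function.
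The density is smooth and strictly positive.

Fix $s\in(0,1)\cup(1,\infty)$. By \eqref{eq:speed} and Lemma~\ref{lem:grad}, for every $\psi$ as in the lemma,
$$
\Big|\int\psi\,\partial_sF_s\Big|\leq\frac{6\,v(s)}{\sqrt n}\Big(\int\psi^2\varrho_s\Big)^{1/2}.
$$
Take $\psi=(\partial_sF_s/\varrho_s)\,\ind_{[-T,T]}$ and let $T\to\infty$. We get
\begin{equation}\label{eq:action}
\int\frac{(\partial_sF_s)^2}{\varrho_s}\leq\frac{36\,v(s)^2}{n}.
\end{equation}

The next step is the one-dimensional case of the Benamou--Brenier estimate \cite{BB}.
Let $q_s:=F_s^{-1}$. For each $u\in(0,1)$, the map $s\mapsto q_s(u)$ is continuous on $[0,\infty]$.
On $(0,1)$ and $(1,\infty)$ it is smooth, with $\partial_sq_s=-(\partial_sF_s/\varrho_s)\circ q_s$.
By a change of variables, $\|\partial_sq_s\|_{L_2(0,1)}^2$ equals the left hand side of \eqref{eq:action}.
Minkowski's inequality therefore gives
$$
W_2(\varrho_0,\varrho_\infty)=\|q_0-q_\infty\|_{L_2(0,1)}\leq\frac6{\sqrt n}\int_0^\infty v(s)\,ds\leq34\sqrt{H(\nu)/n}.
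$$
By \eqref{eq:kappa}, convolution with $\kappa$ moves any measure by at most $\sqrt8<3$ in the distance $W_2$.
Removing it at both ends of the path finishes the proof.
\end{proof}

\begin{rem}
The identity \eqref{eq:det} is the reason for allowing a weight at each endpoint. A Taylor expansion around $X$ alone
contains the products $G_{ii}G_{jj}$, whose sum of squares over all positions can be of order $n^2$.
In \eqref{eq:det} only $G_{ji}$ and $G'_{ij}$ appear, and their sums of squares are of order $n$ at most.
The price is the smoothing at the scale of a single entry. For the Wasserstein distance this price is unavoidable, by
Proposition~\ref{prop:opt}(i). We do not know whether, for one fixed Lipschitz test function and arbitrary bounded entries,
the exponent $n^2\delta^2$ persists below the scale $\delta\asymp D/\sqrt n$.
\end{rem}

\end{document}
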